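\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.0in]{geometry}
\usepackage{tikz-cd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Ints}{\mathbb{Z}}
\newcommand{\calL}{\mathcal{L}}
\DeclareMathOperator{\Tw}{Tw}

\begin{document}

\title[A local model for Boozer's twisted complexes]
{A local model for Boozer's twisted complexes over the Fukaya category of $R^*(T^2,2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Assuming certain $A_\infty$ operations in the Fukaya category of the traceless character variety of the twice-punctured torus, Boozer constructed twisted complexes whose homotopy types are invariants of 1-tangles in the solid torus. We give a short proof of this theorem. Assigning a variable to each \emph{side} of each strand turns every saddle map into multiplication by a single element. The nonlocal terms in Boozer's differential then come from a choice of basis, and each Reidemeister move requires one cancellation. The same model gives a computer-free proof of his full twist theorem for links in $S^2\times S^1$.
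\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

One approach to extending Khovanov homology \cite{Khovanov} beyond $S^3$ goes through symplectic geometry. Hedden, Herald, Hogancamp, and Kirk \cite{HHHK} showed that a 2-tangle diagram defines a twisted complex over the Fukaya category of the pillowcase, from which one can recover reduced Khovanov homology. With lens spaces in mind, Boozer \cite{Boozer} adapted their construction to 1-tangles in the solid torus. The pillowcase is replaced by $R^*(T^2,2)$, the irreducible traceless $SU(2)$ character variety of the twice-punctured torus. He conjectured the relevant $A_\infty$ operations and used the cube of resolutions of a diagram to define two pairs $(X,\delta_+)$ and $(X,\delta_-)$. His main result is:

\begin{theorem}[Boozer {\cite[Theorem 1.3]{Boozer}}]
\label{theorem:main}
Assume Conjecture \ref{conj:ops} below. For every oriented 1-tangle diagram in the annulus, the pairs $(X,\delta_\pm)$ are twisted complexes over the Fukaya category of $R^*(T^2,2)$. Their bigraded homotopy types depend only on the isotopy class rel boundary of the tangle in the solid torus.
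\end{theorem}

The difficulty is that $\delta_\pm$ is nonlocal: a saddle can act on circles that it does not touch. In \cite{Boozer}, the twisted complex equation is checked by a computation for every configuration of two saddles. Invariance is then proved by introducing cup and cap maps, showing that they commute with saddles, verifying analogs of the relations in \cite{BarNatan-1} in eleven cases, and adapting the proof given there.

Our purpose is to give a simpler proof. We work over the commutative ring
\begin{align*}
B=\F[p,q]/(p^2q,\,pq^2), \qquad c=pq,
\end{align*}
where $\F=\Ints/2$. Each side of each strand receives a variable of square zero, and the variables on opposite sides of a strand differ by $c$. A resolution thereby becomes a cyclic module, and we show that each of Boozer's saddle maps is multiplication by $1$, $p$, $q$, or the sum of the two variables at the feet of the saddle. In this description there is no need to track enclosed circles or to separate left saddles from right saddles. A short argument with linear forms shows that saddles commute, and invariance follows by Gaussian elimination.

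Boozer also derives from $(X,\delta_-)$ an explicit cochain complex $(C_0,\partial_0)$ for certain links in $S^2\times S^1$. Our model gives short proofs of his two results about it, the second of which was originally verified by computer:

\begin{theorem}[Boozer {\cite[Theorems 1.8 and 1.7]{Boozer}}]
\label{theorem:s2s1}
For a diagram with loop number $0$, the cohomology of $(C_0,\partial_0)$ is the reduced Khovanov homology of the closure in $S^3$, tensored with a two-dimensional bigraded space. For a diagram with loop number $2$, adding a full twist to the two looping strands preserves this cohomology, with bigradings taken modulo $2$.
\end{theorem}

Several ingredients come from earlier work. The description of the ordinary Khovanov complex by cyclic modules over a ring of edge variables is standard; see Alishahi and Dowlin \cite[Section 2]{AD}. Twisting a Frobenius algebra by an involution appears in work of Turaev and Turner \cite{TT} and Manturov \cite{Manturov} on virtual links, and there is related work of Chen \cite{Chen} on $\mathbb{RP}^3$. Our involution $x\mapsto x+c$ is generated by the derivation used by Shumakovitch \cite{Shumakovitch}. Proving invariance by delooping and Gaussian elimination is due to Bar-Natan \cite{BarNatan-2}. For the pillowcase, an algebraic reformulation of \cite{HHHK} was given by Kotelskiy, Watson, and Zibrowius \cite{KWZ}. Our contribution is the model with side variables, its identification with Boozer's complex, and the resulting proofs. We do not address Conjecture \ref{conj:ops} itself, or the comparison with Khovanov homology for general links in $S^3$, which \cite{Boozer} quotes from \cite{Boozer-annulus}.

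In Section \ref{sec:prelim}, we pass from twisted complexes to complexes of $B$-modules. In Section \ref{sec:complexes}, we construct the model and prove the first assertion of Theorem \ref{theorem:main}. In Section \ref{sec:invariance}, we prove the second. In Section \ref{sec:s2s1}, which is not needed for the main theorem, we prove Theorem \ref{theorem:s2s1}.

\section{Preliminary material}
\label{sec:prelim}

\subsection{The conjectured operations}

Let $\calL$ denote Boozer's subcategory of the Fukaya category. It is an $A_\infty$ category over $\F$ with objects $L_n$ for $n\in\Ints$. We use only the following statement about it. Bigradings are written as (homological, quantum).

\begin{conjecture}[Boozer {\cite[Conjecture 4.1]{Boozer}}]
\label{conj:ops}
For each $n$ there are morphisms $a,c:L_n\to L_n$, $p:L_n\to L_{n+2}$, and $q:L_n\to L_{n-2}$ such that $a$ is a two-sided identity for $\mu^2$ and
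\begin{align*}
\mu^2(p,q)=\mu^2(q,p)=c, &&
\mu^2(c,y)=\mu^2(y,c)=0 \quad\text{for } y\in\{c,p,q\}.
\end{align*}
For $m\neq2$, the operation $\mu^m$ vanishes when all of its inputs are among $a,c,p,q$.
\end{conjecture}

The bigradings of $a,c,p,q$ are $(0,0)$, $(0,-2)$, $(0,-1)$, $(0,-1)$. Nothing is assumed about $\mu^2(p,p)$ or $\mu^2(q,q)$. The differentials $\delta_+$ and $\delta_-$ come from two choices of $p$ and $q$. Our argument applies to either choice, so we write $\delta$.

An object of $\Tw\calL$ is a finite sum $X$ of shifted objects of $\calL$ with a strictly triangular endomorphism $\delta$ of bigrading $(1,1)$ such that $\sum_m\mu^m(\delta,\dots,\delta)=0$. The operations of $\Tw\calL$ are obtained from those of $\calL$ by inserting differentials in all possible ways \cite{Seidel}.

\subsection{Complexes over $B$}

Grade $B$ as above, and note that $cp=cq=c^2=0$. We consider free $B$-modules with a finite basis, each element of which carries a bigrading and an integer called its \emph{winding number}. A homogeneous $B$-linear map is \emph{admissible} if its matrix entries from winding number $n$ to winding numbers $n$, $n+2$, $n-2$ lie in $\F+\F c$, $\F p$, $\F q$, respectively, and its other entries vanish. Let $\Phi$ replace each basis element of winding number $n$ by a shifted copy of $L_n$, and replace the entries $1,c,p,q$ by $a,c,p,q$.

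\begin{lemma}
\label{lemma:transfer}
The assignment $\Phi$ takes a complex with admissible differential of bigrading $(1,1)$ to a twisted complex. It takes a homotopy equivalence of such complexes whose maps and homotopies are admissible to a homotopy equivalence in $\Tw\calL$.
\end{lemma}

\begin{proof}
The elements $1,c,p,q,p^2,q^2$ of $B$ are linearly independent, so we can extend $\Phi$ by $p^2\mapsto\mu^2(p,p)$ and $q^2\mapsto\mu^2(q,q)$. Conjecture \ref{conj:ops} gives $\mu^2(\Phi g,\Phi f)=\Phi(gf)$ for admissible $f$ and $g$, and all other operations vanish on images of admissible maps. The required equations in $\Tw\calL$ are therefore the images of the usual equations over $B$. The homological grading provides triangularity.
\end{proof}

These equivalences can be composed, because the product in $\Tw\calL$ is associative on cohomology and $\Phi(1)$ acts on them as the identity. We will obtain them from the following form of Gaussian elimination \cite{BarNatan-2}.

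\begin{lemma}
\label{lemma:cancel}
Let $(Y,d)$ be a complex as in Lemma \ref{lemma:transfer}, and partition its basis so that $Y=D\oplus M\oplus N$. Suppose the component $M\to N$ of $d$ is a bijection of bases. Let $H$ be its inverse, extended by zero, and let $\iota$ and $\rho$ be the inclusion of and projection to $D$. If
\begin{align*}
d'=\rho\, d\,\iota+\rho\, dHd\,\iota
\end{align*}
is admissible, then $\Phi(Y,d)$ is homotopy equivalent to $\Phi(D,d')$.
\end{lemma}

\begin{proof}
Put $F=(1+Hd)\iota$ and $G=\rho(1+dH)$. Since $H$ only relabels basis elements, preserving winding numbers, $F$, $G$, and $H$ are admissible. From $H^2=0$, $H\iota=0$, $\rho H=0$, and $HdH=H$ we get $GF=1$ and $GdF=d'$. The map $1+Hd$ kills $M$, and the image of $1+dH$ has no component in $N$, so
\begin{align*}
FG=(1+Hd)(1+dH)=1+dH+Hd.
\end{align*}
In particular $FG$ commutes with $d$, which gives $Fd'=dF$, $d'G=Gd$, and $(d')^2=0$. Now apply Lemma \ref{lemma:transfer}.
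\end{proof}

We call $\rho\, dHd\,\iota$ the \emph{correction term}.

\section{Twisted complexes from side variables}
\label{sec:complexes}

\subsection{Planar tangles and saddles}

A planar 1-tangle $P$ in the annulus consists of an arc, oriented from the outer boundary to the inner boundary, and $r(P)$ circles. Let $n(P)$ be the clockwise winding number of the arc. The circles miss the arc, so they bound disks.

A \emph{saddle} $P\to P'$ is surgery along a band. There are three \emph{types}, distinguished by the change in $r$:
\begin{enumerate}
\item A \emph{merge} has its feet on different components. It lowers $r$ by one and preserves $n$.
\item A \emph{split} has its feet on the same side of one component. It raises $r$ by one and preserves $n$.
\item A \emph{winding saddle} has its feet on opposite sides of one component, which must be the arc, since circles separate. The band and the segment between its feet form a simple loop that can be perturbed to cross the arc once, so this loop winds once around the annulus. The saddle reverses the segment. It therefore preserves $r$ and changes $n$ by $\pm2$.
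\end{enumerate}
Reversing a saddle exchanges the first two types and preserves the third.

\subsection{Side variables}

An \emph{edge} of a 1-tangle diagram $T$ is a component of the complement in $T$ of the crossing points. Introduce a variable $x_s$ of bigrading $(0,-2)$ for each side $s$ of each edge. Write $\bar s$ for the side opposite to $s$, and $s_0$ for the left side of the edge leaving the outer boundary. Define
\begin{align*}
V(T)=B[x_s]\big/\big(x_s^2,\ \ x_s+x_{\bar s}+c,\ \ x_{s_0}\big).
\end{align*}
For a planar tangle $P$, the left and right sides of the arc have variables $0$ and $c$. Choosing one side of each circle $O$, with variable $x_O$, gives
\begin{align}
\label{eqn:basis}
V(P)=B[x_O]/(x_O^2),
\end{align}
a free $B$-module on the squarefree monomials. We give these monomials winding number $n(P)$, and we place $1$ in bigrading $(0,r(P))$. A \emph{linear form} is an $\F$-linear combination of $c$ and the variables. Every linear form has square zero.

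At a crossing of $T$, number the four half-edges cyclically and choose two opposite quadrants. Let $y_i$ be the variable on the side of the $i$-th half-edge that faces a chosen quadrant. If $P$ is a resolution of $T$, then $V(P)$ is the quotient of $V(T)$ obtained by imposing at each crossing either
\begin{align}
\label{eqn:smoothings}
y_1=y_2,\quad y_3=y_4 \qquad\text{or}\qquad y_2=y_3,\quad y_4=y_1,
\end{align}
according to the smoothing. To the crossing we associate the linear form
\begin{align*}
z=y_1+y_3.
\end{align*}
Choosing the other two quadrants adds $c$ to each $y_i$ and leaves $z$ unchanged. Thus in either smoothing $z$ is the sum of the variables on the two sides to which the band is attached.

Let $P\to P'$ be a saddle at this crossing. The following table records the values of $z$ and defines the \emph{weight} $w$ of the saddle:
\begin{align}
\label{eqn:table}
\begin{array}{l|c|c|c}
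\text{type} & z\text{ in }V(P) & z\text{ in }V(P') & w\\ \hline
\text{merge} & \neq 0,c & 0 & 1\\
\text{split} & 0 & \neq 0,c & z\\
\text{winding} & c & c & p\text{ if $n$ rises},\ q\text{ if $n$ falls}
\end{array}
\end{align}
Adding $z=0$ to either pair of relations (\ref{eqn:smoothings}) makes all four $y_i$ equal, so $V(P)/(z)=V(P')/(z)$. In each row $wz=0$ in $V(P')$. We can therefore define the \emph{saddle map}
\begin{align}
\label{eqn:saddle}
V(P)\longrightarrow V(P)/(z)=V(P')/(z)\xrightarrow{\ w\ }V(P').
\end{align}
It is the unique $V(T)$-linear map that sends $1$ to $w$. For a merge it is the quotient map onto $V(P')=V(P)/(z)$.

\subsection{Comparison with Boozer's differentials}

We recall the definitions in \cite[Section 4.3]{Boozer}, writing $1$ for $a$. The object assigned to $P$ is $L_{n(P)}\otimes A^{\otimes r(P)}$, where $A=\F[x]/(x^2)$ and $1,x$ have quantum gradings $1,-1$. This is $\Phi$ of the module (\ref{eqn:basis}). A winding saddle is assigned $p$ or $q$ times the identity. A saddle involving only circles is assigned the multiplication of $A$ or the comultiplication $1\mapsto x\otimes1+1\otimes x$, $x\mapsto x\otimes x$. A saddle that merges a circle $O$ with, or splits $O$ from, the left or right side of the arc is assigned
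\begin{align}
\label{eqn:boozer}
\begin{aligned}
d_{L^-}&=\dot\epsilon+c\,\dot\epsilon\,\Sigma, &\qquad
d_{R^-}&=\dot\epsilon+c\,\epsilon+c\,\dot\epsilon\,\Sigma,\\
d_{L^+}&=\dot\eta+c\,\dot\eta\,\Sigma, &
d_{R^+}&=\dot\eta+c\,\eta+c\,\dot\eta\,\Sigma.
\end{aligned}
\end{align}
Here, for $f$ and $g$ not involving $x_O$,
\begin{align*}
\dot\epsilon(f+x_Og)=f, && \epsilon(f+x_Og)=g, && \eta(f)=f, && \dot\eta(f)=x_Of.
\end{align*}
The nonlocal operator $\Sigma$ is the sum of $\partial/\partial x_{O'}$ over the circles $O'$ enclosed by $O$.

Call a region of the complement of $P$ \emph{even} or \emph{odd} according to the number of circles that enclose it. From now on, let $x_O$ in (\ref{eqn:basis}) be the variable on the even side of $O$.

\begin{theorem}
\label{theorem:compare}
In these bases, the saddle maps (\ref{eqn:saddle}) are Boozer's differentials. In particular, they are admissible.
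\end{theorem}

\begin{proof}
A winding saddle changes no circle, so it acts as $p$ or $q$ times the identity.

A saddle involving only circles changes their union, modulo $2$, by the boundary of the band. Parities away from the band are thus preserved. A merge of $O_1$ and $O_2$ into $O$ therefore sends $x_{O_1}$ and $x_{O_2}$ to $x_O$. The band lies in a single region, so $z=x_{O_1}+x_{O_2}$, and the reverse split is the comultiplication.

Suppose a band joins a circle $O$ to the arc. Then no circle encloses $O$, and the band meets its outer side, which is even. So $z=x_O+t$, where $t=0$ on the left of the arc and $t=c$ on the right. Removing or creating $O$ changes parities exactly inside $O$. This substitutes $x_{O'}+c$ for $x_{O'}$ for each enclosed circle $O'$, and since $c^2=0$ the substitution equals $1+c\Sigma$. The merge also sets $x_O=t$, while the split multiplies by $x_O+t$. The two maps are thus
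\begin{align*}
(\dot\epsilon+t\epsilon)(1+c\Sigma), && (\dot\eta+t\eta)(1+c\Sigma).
\end{align*}
Since $tc=0$, these expand to (\ref{eqn:boozer}).
\end{proof}

\subsection{Saddle maps commute}

\begin{theorem}
\label{theorem:commute}
Every square of saddle maps in the cube of resolutions of $T$ commutes.
\end{theorem}

\begin{proof}
Let the square run from $P$ to $Q$ and involve crossings $1$ and $2$, with linear forms $z_1$ and $z_2$. By $V(T)$-linearity, it suffices to show that the products of the weights along the two paths agree in $V(Q)$.

Both paths change $r$ by the same amount, so if one pair of parallel edges has equal types, then so does the other. In that case the two products have the same factors $z_k$ and the same number of factors from $\{p,q\}$. The product of the latter is determined by $n(Q)-n(P)$, and we are done.

So assume that parallel edges have different types, and ignore their directions for the moment. Some edge is not a winding saddle, so there is a vertex $U$ from which one saddle, say at crossing $2$, is a merge. Let $U_1$, $U_2$, $U_{12}$ be obtained from $U$ by changing the indicated smoothings. The only nonzero linear form killed by $V(U)\to V(U_2)=V(U)/(z_2)$ is $z_2$. The saddle at crossing $1$ has different types from $U$ and from $U_2$, so by (\ref{eqn:table}) the form $z_1$ lies in $\{0,c\}$ at $U_2$ but not at $U$. Hence both saddles from $U$ are merges, and
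\begin{align*}
z_1+z_2=t\ \text{ in }V(U), \qquad t\in\{0,c\}.
\end{align*}
It follows that $(z_1,z_2)$ equals $(0,t)$ at $U_1$ and $(t,0)$ at $U_2$.

Suppose $t=0$. Then both saddles into $U_{12}$ are splits. At $U_{12}$ the form $z_1$ is nonzero, and it vanishes in $V(U_{12})/(z_2)=V(U_1)$, so it equals $z_2$. Thus $z_1=z_2$ at all four vertices. Each path from $P$ to $Q$ consists of a merge and a split, so both products are $z_1$.

Suppose $t=c$. Then both edges at $U_{12}$ are winding saddles, and $n(U_1)=n(U_2)$. From $U$ to $U_{12}$, both products are the same element of $\{p,q\}$. From $U_{12}$ to $U$, they are $wz_1$ and $wz_2$ for some $w\in\{p,q\}$, and these differ by $wc=0$. Between $U_1$ and $U_2$, in either direction, the path through $U$ gives $c$ and the path through $U_{12}$ gives $pq=c$.
\end{proof}

\subsection{Construction of the twisted complex}

Let $T$ be an oriented diagram with $m_+$ positive and $m_-$ negative crossings. For a binary string $i$ with $|i|$ ones, let $T_i$ be the corresponding resolution. As usual, the oriented smoothing of a positive crossing is its $0$-resolution. Define
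\begin{align}
\label{eqn:cube}
Y(T)=\bigoplus_i V(T_i)\big[\,|i|-m_-,\ 2|i|+m_+-3m_-\big],
\end{align}
where brackets denote an upward shift, and let $d$ be the sum of the saddle maps that change a $0$ to a $1$. Before shifting, each saddle map has bigrading $(0,-1)$, so $d$ has bigrading $(1,1)$. Theorem \ref{theorem:commute} gives $d^2=0$. The shifts are those of \cite[Section 4.5]{Boozer}, so Theorem \ref{theorem:compare} gives
\begin{align*}
(X,\delta)=\Phi(Y(T),d).
\end{align*}
By Lemma \ref{lemma:transfer}, this is a twisted complex.

\section{Invariance under Reidemeister moves}
\label{sec:invariance}

Diagrams of isotopic tangles are related by planar isotopies and Reidemeister moves in disks. A planar isotopy preserves sides, parities, and weights, so it identifies the complexes together with their bases. For an isotopy supported in a disk containing no closed component, the identification simply matches the variables outside the disk.

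\subsection{Small circles}

A circle in a diagram is \emph{small} if it bounds a disk disjoint from the rest of the diagram. Let $T^\circ$ be the union of $T$ and a small circle $O$. Write $Y(T^\circ)=Y^1\oplus Y^x$, where $Y^1$ and $Y^x$ are spanned by the monomials without and with $x_O$. Surgery on a band from $O$ to $T$ gives a diagram that we identify with $T$ by isotopy.

\begin{lemma}
\label{lemma:circle}
The summand $Y^1$ is a subcomplex equal to $Y(T)[0,1]$, and the quotient complex $Y^x$ is $Y(T)[0,-1]$. For any band from $O$ to $T$, the component $Y^1\to Y(T)$ of the merge and the component $Y(T)\to Y^x$ of the split are identity maps.
\end{lemma}

\begin{proof}
Let $x$ be the variable on the outer side of $O$. For a resolution $P$ of $T$ we have $V(P\sqcup O)=V(P)\oplus xV(P)$, and saddles at crossings of $T$ act on each summand as they do on $V(P)$. For $f\in V(P)$, the merge is $f\mapsto f$ and the split is $f\mapsto(x+y)f$, where $y\in V(P)$ is the variable at the other foot of the band. Since $O$ encloses nothing, the even sides of the other circles are those of $P$. Finally, $x_O$ is $x$ or $x+c$, so $x_Of\equiv xf$ modulo $V(P)$.
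\end{proof}

For each move, let $Y_u$ denote the part of (\ref{eqn:cube}) in which the crossings in the disk of the move are resolved according to the string $u$. We apply Lemma \ref{lemma:cancel} once to each diagram to be simplified. In every case the component $M\to N$ is the identity by Lemma \ref{lemma:circle}.

\subsection{Reidemeister move R1}

Let $T$ be obtained from $T'$ by adding a kink. If the kink is negative, then its $1$-resolution has a small circle, and we take
\begin{align*}
M=Y_0, && N=Y_1^x, && D=Y_1^1.
\end{align*}
If it is positive, then its $0$-resolution has a small circle, and we take
\begin{align*}
M=Y_0^1, && N=Y_1, && D=Y_0^x.
\end{align*}
The differential has no component $Y^1\to Y^x$, so the correction term vanishes. Thus $D$ is $Y(T')$ shifted by $[1,2]+[-1,-3]+[0,1]$ in the first case and by $[0,1]+[0,-1]$ in the second. Both shifts are zero.

\subsection{Reidemeister move R2}

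Let $T$ be obtained from $T'$ by a move that adds two crossings. Order them so that the resolution $01$ is $T'$. Then $10$ has a small circle, which is split off by $00\to10$ and merged by $10\to11$. Take
\begin{align*}
M=Y_{00}\oplus Y_{10}^1, && N=Y_{10}^x\oplus Y_{11}, && D=Y_{01}.
\end{align*}
The map $Hd$ sends $D$ into $Y_{10}^1$, from which $d$ has no component to $D$, so the correction term vanishes. The new crossings have opposite signs, so $D$ is $Y(T')$ shifted by $[1,2]+[-1,-2]=[0,0]$.

\subsection{Reidemeister move R3}

Let $\sigma_1,\sigma_2$ be the generators of the three-strand braid group, chosen so that the $0$-resolution of $\sigma_j$ is the identity tangle $I$ and its $1$-resolution is the cup-cap tangle $e_j$. Given R2, it suffices to treat $\sigma_1\sigma_2\sigma_1\leftrightarrow\sigma_2\sigma_1\sigma_2$ with arbitrary orientations. This move preserves $m_+$ and $m_-$.

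The resolution $101$ of $\sigma_1\sigma_2\sigma_1$ is $e_1$ with a small circle. This circle is split off by both $100\to101$ and $001\to101$, and is merged by $101\to111$. Take
\begin{align*}
M=Y_{001}\oplus Y_{101}^1, && N=Y_{101}^x\oplus Y_{111}, &&
D=Y_{000}\oplus Y_{100}\oplus Y_{010}\oplus Y_{110}\oplus Y_{011}.
\end{align*}
The only component of $d$ from $M$ to $D$ is $Y_{001}\to Y_{011}$, so the correction term is
\begin{align*}
Y_{100}\xrightarrow{\ 1\ }Y_{101}^x\xrightarrow{\ H=1\ }Y_{001}\longrightarrow Y_{011}.
\end{align*}
This is the saddle map $e_1\to e_2e_1$, and is in particular admissible. Hence $d'$ consists of the saddle maps at crossings outside the disk, together with
\begin{equation*}
\begin{tikzcd}[row sep=small, column sep=large]
 & e_1 \arrow{r} \arrow{ddr} & e_1e_2\\
I \arrow{ur} \arrow{dr} & & \\
 & e_2 \arrow{r} \arrow{uur} & e_2e_1,
\end{tikzcd}
\end{equation*}
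where each arrow is the saddle that inserts one letter. This description is unchanged when the subscripts $1$ and $2$ are exchanged, so $\sigma_2\sigma_1\sigma_2$ reduces to the same complex. Theorem \ref{theorem:main} follows. \qed

\section{Links in $S^2\times S^1$}
\label{sec:s2s1}

A diagram $T$ has \emph{loop number} $\ell$ if it crosses a radial cut $\gamma$ of the annulus $\ell$ times. Winding numbers are algebraic intersection numbers with $\gamma$. For $\ell\in\{0,2\}$, Boozer's complex $C_0(T)=(C_0,\partial_0)$ is obtained from $(X,\delta_-)$ by replacing $L_0$ with a space $\langle\alpha,\beta\rangle$ and $L_{\pm2}$ with a space $\langle\sigma_\pm,\tau_\pm\rangle$. The quantum gradings of $\alpha,\beta,\sigma_\pm,\tau_\pm$ are $0,-2,-1,-1$. The morphism $a$ acts as the identity, and the other nonzero actions are\footnote{We follow the diagram after \cite[Conjecture 7.2]{Boozer}, which agrees with the gradings and with Appendix B there. The list in that conjecture has $p\beta=\sigma_+$ in place of $p\alpha=\sigma_+$.}
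\begin{align}
\label{eqn:actions}
p\alpha=\sigma_+, && q\alpha=\tau_-, && c\alpha=q\sigma_+=p\tau_-=\beta.
\end{align}

Cutting along $\gamma$ gives a diagram in a disk. Color its regions in checkerboard fashion so that $s_0$ faces a black region. Each edge of the cut diagram then has a \emph{black variable}, and each $z$ is a sum of two black variables.

\subsection{Loop number 0}

If $\ell=0$, there are no winding saddles. Written in black variables, the relations and weights do not involve $p$ or $q$: the arc has variable $0$, merges identify variables, and splits multiply by a sum of two variables. Over $\F$, these rules define the reduced Khovanov complex $K(T)$ of the closure of $T$, graded as in (\ref{eqn:cube}). Hence $Y(T)\cong B\otimes K(T)$, by a change of basis with entries in $\F+\F c$. It follows that
\begin{align*}
C_0(T)\cong\langle\alpha,\beta\rangle\otimes K(T),
\end{align*}
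which is the first assertion of Theorem \ref{theorem:s2s1}.

\subsection{Loop number 2}

If $\ell=2$, let $\check T$ be obtained by a saddle along the segment of $\gamma$ between the two strands. It has loop number $0$. Since $\check T$ need not inherit an orientation, we temporarily omit the overall shift $[-m_-,m_+-3m_-]$ from all complexes. By (\ref{eqn:actions}), the terms containing $\tau_+$ or $\sigma_-$ form a direct summand $Z(T)$ of $C_0(T)$. It involves only resolutions of winding number $\pm2$.

\begin{theorem}
\label{theorem:splitting}
We have $C_0(T)\cong K(\check T)[0,-1]\oplus Z(T)$.
\end{theorem}

\begin{proof}
For a resolution $P$ of $T$, put $g_P=1,p,q$ according as $n(P)=0,2,-2$. Let $E(P)\subset V(P)$ consist of the multiples of $g_P$ by polynomials over $\F$ in $c$ and the variables. Identifying $\alpha,\beta,\sigma_+,\tau_-$ with $1,c,p,q$ identifies the summand complementary to $Z(T)$ with the subcomplex $\bigoplus_P E(P)$ of $Y(T)$.

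Consider the saddle $P\to\check P$ along $\gamma$, with linear form $z_*$. It is a winding saddle exactly when $n(P)=\pm2$. If $n(P)=0$, then each component meets $\gamma$ an even number of times, so the saddle is not a merge and must be a split. In both cases
\begin{align*}
z_*g_P=0, && \dim E(P)=2^{r(\check P)}, && \deg g_P=r(\check P)-1,
\end{align*}
where $\deg$ is the quantum grading in $V(P)$.

Let $u,v$ be the black variables of the two strands on one bank of $\gamma$, and let $u',v'$ be those on the other. The colorings on the two banks are opposite, because the outer boundary contains just one endpoint of $T$. So $u+u'=c$, and $g_P$ generates $E(P)$ over the black variables. The relations defining $K(\check P)$ hold in $V(P)$, except possibly $u=v$ and $u'=v'$. These two hold on $E(P)$, since $u+v=u'+v'=z_*$. Thus $1\mapsto g_P$ defines a surjection $K(\check P)[0,-1]\to E(P)$, which is an isomorphism by dimension.

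It remains to compare the maps for an edge $P\to P'$ on generators. A merge or split induces a saddle $\check P\to\check P'$ of the same type, and sends $g_P$ to $g_{P'}$ or $zg_{P'}$. A saddle from winding number $0$ to $\pm2$ lowers $r(\check P)$, and sends $g_P=1$ to $g_{P'}$. A saddle from $\pm2$ to $0$ raises $r(\check P)$, and sends $g_P$ to $pq=zg_{P'}$. These are the maps of $K(\check T)$.
\end{proof}

Now let $T_\tau$ be obtained by inserting a full twist in the two strands next to $\gamma$. A resolution in which either new crossing has the cup-cap smoothing has winding number $0$. Hence $Z(T_\tau)$ is $Z(T)$ shifted by $[0,0]$ or $[2,4]$. The diagram $\check T_\tau$ is $\check T$ with two kinks of the same sign. By the argument for R1, with $p=q=0$, each kink changes $K(\check T)$ up to homotopy by the same shift, so their combined shift is even. Finally, the overall shifts that we omitted for $T$ and $T_\tau$ differ by $[0,2]$ or $[-2,-6]$. All of these shifts vanish modulo $2$, so Theorem \ref{theorem:splitting} gives the second assertion of Theorem \ref{theorem:s2s1}. \qed

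\end{document}
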